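\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Bernstein--Sato polynomials for products of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the Bernstein--Sato polynomial of the ideal of entries of a product of generic matrices, of any number and any sizes, and we prove the strong monodromy conjecture, with multiplicities, for its Igusa zeta function.
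\end{abstract}
\maketitle

\section{Introduction}

The strong monodromy conjecture predicts that the growth of the number of solutions of polynomial equations modulo $p^k$ is governed by a differential invariant: the real parts of the poles of the Igusa zeta function should be roots of the Bernstein--Sato polynomial (see Section \ref{subsec:bs} for definitions, and \cite{D} for a survey). Known cases include plane curves \cite{Lo}, irreducible regular prehomogeneous vector spaces \cite{KSZ}, monomial ideals \cite{HMY}, and the ideals of maximal minors and of sub-maximal Pfaffians \cite{LRWW}. A basic obstacle is that Bernstein--Sato polynomials of non-isolated singularities can rarely be computed.

Here we solve both problems for the matrix equation
$$A_L\cdots A_2A_1=0,$$
or equivalently for the iterated matrix multiplication polynomial $\tr(A_0A_L\cdots A_1)$. For $L=2$ the equation defines the variety of complexes of length two, which is the nullcone of the general linear group acting on vectors and covectors \cite{JPSW}. For arbitrary $L$ it is the basic singularity in the statistics of deep linear networks. In that context, the first pole of the real zeta function and its order were found by Aoyagi and Watanabe \cite{AW} for $L=2$ and by Aoyagi \cite{A} in general. Pepin Lehalleur and Rim\'anyi \cite{PLR} related this pole to the codimension of the variety. If one of the matrices is a row or a column, the Bernstein--Sato polynomial is that of a semi-invariant of a quiver of type $A$, computed by Sugiyama \cite{S}. To our knowledge, the other roots and the monodromy conjecture have remained open for general sizes.

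The main result, Theorem \ref{thm:main}, gives all roots and their multiplicities in terms of lattice paths, and shows that they bound the poles of the zeta function, with their orders, over every non-archimedean local field. Each path defines a tower of Grassmann bundles, and the multiplicities are read off from the dimensions of these towers.

The two halves of the theorem meet in a finite scheme, which parametrizes the monic polynomials satisfying a divisibility condition (Section \ref{sec:div}). On the differential side, we determine the radial parts of invariant operators by comparing an operator with its adjoint, in which coordinates and derivatives are exchanged (Section \ref{sec:radial}). An expansion in Schur functions then identifies the Bernstein--Sato polynomial with the minimal polynomial of a function on this scheme (Section \ref{sec:exp}). On the arithmetic side, the spherical Fourier transform expresses the number of solutions through a linear functional supported on a multiplicative version of the same scheme (Section \ref{sec:zeta}).

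The proof is assembled in Section \ref{sec:proof}, where we also explain what is left open. Section \ref{sec:examples} contains examples.

\section{Statement of the main result}

\subsection{Bernstein--Sato polynomials and zeta functions}\label{subsec:bs}

Let $f$ be a non-constant complex polynomial in $N$ variables, and let $\cD$ be the Weyl algebra in these variables. The Bernstein--Sato polynomial $b_f$ is the monic generator of the ideal of all $b\in\C[s]$ such that
$$b(s)f^s=P(s)f^{s+1}\quad\text{for some }P(s)\in\cD[s].$$
It is divisible by $s+1$. Budur, Musta\c t\u a and Saito \cite{BMS} defined a polynomial $b_I$ for every non-zero ideal $I=(f_1,\ldots,f_r)$. We only need Musta\c t\u a's theorem \cite{Mu} that
\begin{equation}\label{eq:mustata}
b_f(s)=(s+1)\,b_I(s)\quad\text{for }f=y_1f_1+\cdots+y_rf_r,
\end{equation}
where the $y_i$ are new variables.

Let $K$ be a non-archimedean local field with ring of integers $\cO$, uniformizer $\varpi$ and residue field of order $q$. Put $t=q^{-1}$. If the $f_i$ have integer coefficients, the Igusa zeta function of $I$ is
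$$Z_I(s)=\int_{\cO^N}\max_i|f_i(x)|^s\,dx=\sum_{k\geq0}(N_k-N_{k+1})\,t^{ks}.$$
Here $dx$ has total mass one, and $N_k$ is the measure of the set on which all $f_i$ vanish modulo $\varpi^k$. For $f$ as in \eqref{eq:mustata}, integration over the $y_i$ gives
\begin{equation}\label{eq:zf}
Z_f(s)=\frac{1-t}{1-t^{s+1}}\,Z_I(s).
\end{equation}
The strong monodromy conjecture, in its version with multiplicities, asserts the following for $p$-adic fields of almost all residue characteristics: if $s_0$ is a pole of $Z_I$ of order $m$, then $\mathrm{Re}(s_0)$ is a root of $b_I$ of multiplicity at least $m$.

\subsection{Statement of the main result}\label{subsec:main}

Fix $L\geq1$ and positive integers $\bd=(d_0,\ldots,d_L)$. For $1\leq i\leq L$, let $A_i$ be a generic $d_i\times d_{i-1}$ matrix, and let $A_0$ be a generic $d_0\times d_L$ matrix. From now on,
$$I=(\text{entries of }A_L\cdots A_1),\qquad f=\tr(A_0A_L\cdots A_1).$$
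These are related as in \eqref{eq:mustata}. The trace is cyclic, so $b_I$ and $Z_I$ do not change under a cyclic permutation of $\bd$. We may therefore assume, and do so throughout, that
$$n:=d_0=\min(d_0,\ldots,d_L).$$
For $j\geq1$ put
$$\mu_j=\#\{1\leq i\leq L\mid d_i-n+1=j\}.$$
Let $\cP$ be the finite set of paths $\ba=(0=a_0,a_1,a_2,\ldots)$ of nonnegative integers such that
$$a_j\leq a_{j-1}+\mu_j\ \text{ for all }j\geq1,\qquad\sum_ja_j=n.$$
To such a path we attach the integers
$$E(\ba)=\binom n2+\sum_{j\geq1}j\,a_j,\qquad D(\ba)=\sum_{j\geq1}a_j(a_{j-1}+\mu_j-a_j).$$
For a value $c$ of $E$ on $\cP$, let
$$m_c=1+\max\{D(\ba)\mid\ba\in\cP,\ E(\ba)=c\}.$$

\begin{theorem}\label{thm:main}
The following statements hold for all $L$ and all $\bd$.
\begin{enumerate}
\item The Bernstein--Sato polynomial of $I$ is
$$b_I(s)=\frac{b_f(s)}{s+1}=\prod_{c\in E(\cP)}(s+c)^{m_c}.$$
\item Over every non-archimedean local field, the product
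$$Z_I(s)\prod_{c\in E(\cP)}(1-q^{-s-c})^{m_c}$$
is a polynomial in $q^{-s}$.
\end{enumerate}
In particular, $Z_I$ and $Z_f$ satisfy the strong monodromy conjecture with multiplicities.
\end{theorem}

We prove this in Section \ref{subsec:proof}.

\subsection{An elementary example}\label{subsec:example}

Take $\bd=(2,2,2)$. Omitting zeros, the two paths are $(2)$ and $(1,1)$, with $(E,D)=(3,0)$ and $(4,1)$. Thus
$$b_I(s)=(s+3)(s+4)^2.$$

The zeta function can be found by hand. The matrix $A_1$ has elementary divisors $\varpi^{\lambda_1},\varpi^{\lambda_2}$ with probability $(1-t^2)^2t^{\lambda_1+3\lambda_2}$ if $\lambda_1>\lambda_2$, and $(1-t)(1-t^2)t^{4\lambda_1}$ if $\lambda_1=\lambda_2$. Given $A_1$, the congruence $A_2A_1\equiv0$ modulo $\varpi^k$ has probability $t^{2\sum_i\max(k-\lambda_i,0)}$. Summation yields
$$N_k=(1+t)^3\,t^{3k}+\bigl(1-(1+t)^3-2kt(1-t^2)\bigr)\,t^{4k}.$$
So $Z_I$ has a simple pole at $-3$ and a double pole at $-4$.

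\section{Divisibility schemes and towers of Grassmannians}\label{sec:div}

\subsection{Notation}

Let $S=\C[w_1,\ldots,w_n]^{\fS_n}$, and let $W(u)=\prod_j(u-w_j)\in S[u]$ be the universal monic polynomial of degree $n$. We will use the two elements
$$\sigma=w_1+\cdots+w_n-\binom n2,\qquad\pi=t^{\binom n2}w_1\cdots w_n$$
of $S$. For $F\in S[u]$, let $J(F)\subset S$ be the ideal generated by the coefficients of the remainder of $F$ modulo $W$. It defines the locus where $W$ divides $F$.

\begin{lemma}\label{lem:lagrange}
The ideal $J(F)$ consists of the sums
$$\sum_{j=1}^n\frac{\varphi(w_j)F(w_j)}{W'(w_j)},\qquad\varphi\in S[u].$$
\end{lemma}

\begin{proof}
By Lagrange interpolation, the sum is the coefficient of $u^{n-1}$ in the remainder of $\varphi F$ modulo $W$. The sums therefore form an ideal contained in $J(F)$. The sums for $\varphi=1,u,\ldots,u^{n-1}$ arise from the coefficients of the remainder of $F$ by a unitriangular matrix over $S$, so they generate $J(F)$.
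\end{proof}

We put
$$Q(u)=\prod_{j\geq1}(u+j)^{\mu_j},\qquad R(u)=\prod_{j\geq1}(u-t^j)^{\mu_j},$$
and define an additive and a multiplicative ideal by
$$J_+=J\bigl(Q(u)\,W(u+1)\bigr),\qquad J_\times=J\Bigl(R(u)\prod_{j=1}^n(u-tw_j)\Bigr).$$

\subsection{The local rings}

For $\ba\in\cP$ we construct a variety $Y_\ba$ in steps. Start with a point and the bundle $\cU_0=0$. In step $j$, pass to the Grassmann bundle of rank $a_j$ quotients $\cU_j$ of $\C^{\mu_j}\oplus\cU_{j-1}$. Almost all steps are trivial. The result $Y_\ba$ is smooth, projective and connected, of dimension $D(\ba)$.

Each $\cU_j$ is a quotient of a trivial bundle, and these quotients define an injective morphism from $Y_\ba$ to a product of Grassmannians. Hence the class $\eta_\ba=\sum_jc_1(\cU_j)$ is ample, and
\begin{equation}\label{eq:ample}
\eta_\ba^{D(\ba)}\neq0,\qquad\bigl(\mathrm H^{>0}(Y_\ba;\C)\bigr)^{D(\ba)+1}=0.
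\end{equation}

\begin{proposition}\label{prop:rings}\leavevmode
\begin{enumerate}
\item There is an isomorphism $S/J_+\simeq\prod_{\ba\in\cP}\mathrm H^*(Y_\ba;\C)$ under which $\sigma$ has the components $-E(\ba)-\eta_\ba$.
\item There is an isomorphism $S/J_\times\simeq B_0\times\prod_{\ba\in\cP}\mathrm H^*(Y_\ba;\C)$ under which $\pi$ is nilpotent in $B_0$, and its component at $\ba$ lies in $t^{E(\ba)}+\mathrm H^{>0}(Y_\ba;\C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be a complex point of $S/J_+$, and let $a_x$ be the multiplicity of $-x$ as a root of $W$. The divisibility condition reads $a_x\leq\mu_x+a_{x-1}$ for all $x\in\C$, where $\mu_x=0$ unless $x$ is a positive integer. Since $W$ has finitely many roots, all of them are negative integers. The points are thus the polynomials $\prod_j(u+j)^{a_j}$ for $\ba\in\cP$, and $S/J_+$ is Artinian.

Consider a monic deformation $W$ of such a point over a local Artinian $\C$-algebra. By Hensel's lemma it factors uniquely as
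$$W(u)=\prod_jW_j(u+j),$$
where $W_j(v)$ is a monic deformation of $v^{a_j}$. Factors belonging to different roots are comaximal. So $W(u)$ divides $Q(u)W(u+1)$ if and only if
\begin{equation}\label{eq:chain}
W_j(v)\ \text{ divides }\ v^{\mu_j}W_{j-1}(v)\quad\text{for all }j\geq1,
\end{equation}
where $W_0=1$.

The cohomology ring of a Grassmann bundle is obtained from that of the base by adjoining a universal factorization of the Chern polynomial into two monic factors of the given degrees (compare \cite[Example 14.6.6]{F}). Hence $\mathrm H^*(Y_\ba;\C)$ represents the solutions of \eqref{eq:chain}, with $W_j(v)=\sum_ic_i(\cU_j)v^{a_j-i}$. It is therefore the local ring of $S/J_+$ at $\ba$. The sum of the roots of $W$ equals $-\sum_jja_j-\eta_\ba$, which proves (1).

For a complex point $W$ of $S/J_\times$, the multiplicity of a root $x$ is at most its multiplicity in $R$ plus the multiplicity of $x/t$ in $W$. As before, there are only finitely many points. We collect in $B_0$ the local rings of those with $W(0)=0$. The others are the polynomials $\prod_j(u-t^j)^{a_j}$ for $\ba\in\cP$. If we write a deformation as
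$$W(u)=\prod_jt^{ja_j}\,W_j(t^{-j}u-1),$$
the divisibility condition is again \eqref{eq:chain}. The value of $\pi$ at the point $\ba$ is $t^{E(\ba)}$. This proves (2).
\end{proof}

\section{Invariant differential operators}\label{sec:radial}

Radial parts for cyclic quivers were studied by Oblomkov \cite{O} and Gordon \cite{G}, who related them to rational Cherednik algebras. We need a version for rectangular matrices, and give a direct argument.

\subsection{Invariants and their norms}

Let $V$ be the space of complex tuples $(A_0,\ldots,A_L)$ and $\cD$ its Weyl algebra. The group $G=\prod_{i=0}^L\GL_{d_i}(\C)$ acts by base change. We grade $\C[V]^G$ and $\cD^G=\bigoplus_k\cD^G_k$ by the degree in $A_0$.

Put $X=A_0A_L\cdots A_1$. Since all $d_i\geq n$, it ranges over all $n\times n$ matrices. By the first fundamental theorem of invariant theory, the invariants of $\prod_{i\geq1}\GL_{d_i}(\C)$ form the polynomial ring $\C[X]$ in its entries. Thus $\C[V]^G$ is the ring of symmetric polynomials in the eigenvalues $z_1,\ldots,z_n$ of $X$, and $f=z_1+\cdots+z_n$. A basis is given by the Schur polynomials $s_\lambda(X)$ for partitions $\lambda$ with at most $n$ parts.

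We equip $\C[V]$ with the Hermitian product for which $\|1\|=1$ and multiplication by a coordinate is adjoint to the corresponding partial derivative. It is invariant under $\prod_i\mathrm U(d_i)$, which is Zariski dense in $G$. So $\cD^G$ is stable under the adjoint $P\mapsto P^\dagger$. For $w\in\N$ put
$$M(w)=\prod_{i=0}^L(w+d_i-n)!,\qquad\text{so that}\quad\frac{M(w)}{M(w-1)}=w\,Q(w-1).$$
The following computation is familiar from the theory of Gaussian random matrices.

\begin{lemma}\label{lem:norm}
The $s_\lambda(X)$ are pairwise orthogonal. There is a constant $C>0$ such that
$$\|s_\lambda(X)\|^2=C\prod_{j=1}^nM(\lambda_j+n-j)\quad\text{for all }\lambda.$$
\end{lemma}

\begin{proof}
Let $\mathbb S_\lambda$ be the Schur functor and $H_\lambda$ the product of the hook lengths of $\lambda$. For one generic matrix $A$, consider the entries of the matrices $\mathbb S_\lambda(A)$ in orthonormal bases. By the Cauchy decomposition and Schur's lemma they form an orthogonal basis of $\C[A]$, with norms depending only on $\lambda$. The reproducing kernel is
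$$\exp\tr(AB^*)=\sum_\lambda H_\lambda^{-1}s_\lambda(AB^*),$$
so the squared norms equal $H_\lambda$.

Now $s_\lambda(X)=\tr\bigl(\mathbb S_\lambda(A_0)\mathbb S_\lambda(A_L)\cdots\mathbb S_\lambda(A_1)\bigr)$ is a sum of $\prod_i\dim\mathbb S_\lambda(\C^{d_i})$ distinct products of such entries. This gives the orthogonality, and the squared norm is $\prod_iH_\lambda\dim\mathbb S_\lambda(\C^{d_i})$. We conclude by the hook content formula,
\[H_\lambda\dim\mathbb S_\lambda(\C^d)=\prod_{j=1}^n\frac{(\lambda_j+d-j)!}{(d-j)!}.\qedhere\]
\end{proof}

\subsection{Radial parts}

Multiplication by $\Delta(z)=\prod_{i<j}(z_i-z_j)$ identifies $\C[V]^G$ with the space of alternating polynomials in $z$. We let $\cD^G$ act on this space. The element $s_\lambda(X)$ corresponds to
$$z^{[w]}:=\det(z_i^{w_j}),\qquad w_j=\lambda_j+n-j.$$

In the Weyl algebra of one variable $z$, put $\theta=z\partial_z$ and $\delta=Q(\theta)\partial_z$. Then
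$$\delta\,h(\theta)=h(\theta+1)\,\delta,\qquad\delta^kz^w=\frac{M(w)}{M(w-k)}\,z^{w-k},$$
where the quotient is read as a polynomial in $w$. The products $z\delta$ and $\delta z$ lie in $\C[\theta]$. So we obtain a graded subalgebra $\cW=\bigoplus_{k\in\Z}\cW_k$ by setting
$$\cW_k=z^k\,\C[\theta],\qquad\cW_{-k}=\C[\theta]\,\delta^k\qquad(k\geq0).$$
For $x\in\cW$, we write $\widehat x=x_1+\cdots+x_n\in\cW^{\otimes n}$, where $x_j$ acts in the variable $z_j$.

\begin{proposition}\label{prop:radial}\leavevmode
\begin{enumerate}
\item Every $P\in\cD^G_k$ acts on alternating polynomials as an element of degree $k$ of $(\cW^{\otimes n})^{\fS_n}$.
\item For $g\in S$, some element of $\cD_0^G$ acts as $g(\theta_1,\ldots,\theta_n)$.
\item For $x\in\cW_{-1}$, some element of $\cD_{-1}^G$ acts as $\widehat x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The operator $P$ preserves $\C[X]$, and acts on it as a conjugation invariant differential operator. By a theorem of Harish-Chandra \cite{HC} (see also \cite{LS}), the action of such an operator on invariant polynomials becomes, after conjugation by $\Delta$, the action of an $\fS_n$-invariant differential operator in $z_1,\ldots,z_n$ with polynomial coefficients. We may take the latter homogeneous of degree $k$, and write it as
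$$z^w\longmapsto\sum_\gamma c_\gamma(w)\,z^{w+\gamma}.$$
The sum is over finitely many $\gamma\in\Z^n$, and the $c_\gamma$ are polynomials. By invariance, $Pz^{[w]}=\sum_\gamma c_\gamma(w)z^{[w+\gamma]}$. Let $c^\dagger_\gamma$ be the polynomials attached in the same way to $P^\dagger$.

Suppose that $w_n$ and all differences $w_j-w_{j+1}$ are large integers. Then all the $w+\gamma$ which occur are strictly decreasing and nonnegative, and Lemma \ref{lem:norm} gives
$$c_\gamma(w)\prod_{j:\,\gamma_j>0}\frac{M(w_j+\gamma_j)}{M(w_j)}=\overline{c^\dagger_{-\gamma}}(w+\gamma)\prod_{j:\,\gamma_j<0}\frac{M(w_j)}{M(w_j+\gamma_j)},$$
where the bar conjugates the coefficients. These $w$ are Zariski dense, so this is an identity of polynomials. The two products involve disjoint sets of variables. Hence the product on the right divides $c_\gamma$. This says precisely that the operator $z^w\mapsto c_\gamma(w)z^{w+\gamma}$ belongs to $\cW_{\gamma_1}\otimes\cdots\otimes\cW_{\gamma_n}$.

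(2) Let $\GL_n(\C)$ act by left multiplication on $A_0$ alone. The centre of $U(\mathfrak{gl}_n)$ then maps to $\cD_0^G$. As a function of $A_0$, the polynomial $s_\lambda(X)$ is a matrix coefficient of $\mathbb S_\lambda$, so it is an eigenvector of the centre. By the Harish-Chandra isomorphism, the eigenvalue can be prescribed to be any symmetric polynomial in the numbers $\lambda_j+n-j$.

(3) We have $fz^{[w]}=\sum_jz^{[w+\varepsilon_j]}$, where the $\varepsilon_j$ are the unit vectors. By Lemma \ref{lem:norm},
$$f^\dagger z^{[w]}=\sum_jw_j\,Q(w_j-1)\,z^{[w-\varepsilon_j]}.$$
So $f^\dagger\in\cD^G_{-1}$ acts as $\widehat\delta$. The map $x\mapsto\widehat x$ is a homomorphism of Lie algebras, and
\begin{equation}\label{eq:bracket}
[\delta,h(\theta)\delta^k]=\bigl(h(\theta+1)-h(\theta)\bigr)\delta^{k+1}.
\end{equation}
Hence $\cW_{-1}=[\delta,\cW_0]$, and (3) follows from (2).
\end{proof}

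\section{Expansion of the exponential $e^f$}\label{sec:exp}

The space $\C[z]e^z$ is a module over the Weyl algebra. It consists of the series $\sum_wh(w)z^w/w!$ with $h$ a polynomial. The alternating elements of its $n$-th tensor power are therefore the series
$$[g]:=\sum_{w\in\N^n}g(w)\,\Delta(w)\,\frac{z_1^{w_1}\cdots z_n^{w_n}}{w_1!\cdots w_n!},\qquad g\in S.$$
In particular, the space $[S]$ of these series is stable under $(\cW^{\otimes n})^{\fS_n}$. Expanding $\det(z_j^{n-i}e^{z_j})$ shows that
\begin{equation}\label{eq:exp}
\Delta(z)\,e^f=[1],\qquad\Delta(z)\sum_{m\geq0}\beta(m)\frac{f^m}{m!}=[\beta(\sigma)]\quad\text{for }\beta\in\C[s].
\end{equation}
The second formula follows from the first by separating homogeneous components.

\begin{proposition}\label{prop:ideal}
We have $\cD^G_{-1}\cdot[1]=[J_+]$.
\end{proposition}

\begin{proof}
Let $x=h(\theta)\delta\in\cW_{-1}$. It sends $\sum_wg(w)z^w/w!$ to $\sum_wh(w)Q(w)g(w+1)z^w/w!$. We also have
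$$\frac{\Delta(w+\varepsilon_j)}{\Delta(w)}=\frac{W(w_j+1)}{W'(w_j)}.$$
Therefore, for $g\in S$,
\begin{equation}\label{eq:lower}
\widehat x\,[g]=\Bigl[\,\sum_{j=1}^nh(w_j)\,g(w+\varepsilon_j)\,\frac{Q(w_j)W(w_j+1)}{W'(w_j)}\Bigr].
\end{equation}
The polynomial $g(w+\varepsilon_1)$ is symmetric in $w_2,\ldots,w_n$, so it lies in $S[w_1]$. By Lemma \ref{lem:lagrange}, the right hand side of \eqref{eq:lower} belongs to $[J_+]$. By the same lemma, the sums obtained for $g=1$ generate $J_+$.

The operator $g(\theta_1,\ldots,\theta_n)$ sends $[g']$ to $[gg']$. Parts (2) and (3) of Proposition \ref{prop:radial} thus give $[J_+]\subset\cD^G_{-1}\cdot[1]$.

For the converse, let $\cW_{<0}$ be the sum of the components of negative degree. By \eqref{eq:bracket} it is generated by $\cW_{-1}$ as a Lie algebra. Hence
\begin{equation}\label{eq:negative}
\widehat x\,[S]\subset[J_+]\quad\text{for all }x\in\cW_{<0}.
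\end{equation}
The algebra $(\cW^{\otimes n})^{\fS_n}$ is spanned by the tensors $x^{\otimes n}$. By Newton's identities, it is therefore generated by the elements $\widehat x$. So it is a graded quotient of the enveloping algebra of the Lie algebra $\cW$. Apply the Poincar\'e--Birkhoff--Witt theorem to a homogeneous basis of $\cW$ in which the elements of negative degree come first. It shows that every element of negative degree of $(\cW^{\otimes n})^{\fS_n}$ is a sum of products $\widehat x\,y$ with $x\in\cW_{<0}$ and $y\in(\cW^{\otimes n})^{\fS_n}$. By \eqref{eq:negative}, such an element sends $[1]$ into $[J_+]$. Proposition \ref{prop:radial}(1) completes the proof.
\end{proof}

\section{Expansion of the zeta function}\label{sec:zeta}

\subsection{The spherical Fourier transform}

We recall three facts from \cite[Chapter V]{M1} and \cite[Chapter V]{M2}. Their relevance for products of $p$-adic random matrices is well known, see Van Peski \cite{VP}.

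Give $\GL_n(\cO)$ volume one. The Satake transform is an isomorphism from the convolution algebra of compactly supported $\GL_n(\cO)$-bi-invariant functions on $\GL_n(K)$ onto the algebra of symmetric Laurent polynomials in $x_1,\ldots,x_n$.
\begin{itemize}
\item Let $T_m$ be the characteristic function of the integral matrices whose determinant has valuation $m$. Its transform is $q^{m(n-1)/2}h_m(x)$, where $h_m$ is the complete symmetric polynomial (Tamagawa's identity). Both vanish for $m<0$.
\item The characteristic function $U$ of $\varpi\GL_n(\cO)$ has transform $x_1\cdots x_n$.
\item Up to a positive constant, the $L^2$-product corresponds to the $L^2$-product on the torus $|x_j|=1$ for the measure
$$\omega(x)=\prod_{i\neq j}\frac{x_i-x_j}{x_i-tx_j}\ \prod_{j=1}^n\frac{dx_j}{\sqrt{-1}\,x_j}.$$
\end{itemize}

\subsection{Counting solutions}

Fix $\rho$ with $t<\rho<1$. We define a linear functional $\ell$ on $S$ by
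$$\ell(g)=\int_{|w_1|=\cdots=|w_n|=\rho}g(w)\prod_{j=1}^n\frac{w_j^L}{(1-w_j)R(w_j)}\ \omega(w).$$

\begin{lemma}\label{lem:count}
There is a constant $\kappa>0$ such that $N_k=\kappa\,\ell(\pi^k)$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Choose the $A_i$ at random over $\cO$. Let $\Lambda_0=\cO^n$, and let $\Lambda_i$ be the row span of $A_i\cdots A_1$. Given $A_1,\ldots,A_{i-1}$, the rows of this product are $d_i$ independent, uniformly distributed elements of $\Lambda_{i-1}$. Since $d_i\geq n$, all $\Lambda_i$ have rank $n$ almost surely. The rows generate a given sublattice of colength $r$ in $\Lambda_{i-1}$ with probability
$$t^{d_ir}\prod_{j=0}^{n-1}(1-t^{d_i-j}).$$
Up to a positive constant, $N_k$ is therefore the sum of $\prod_it^{d_ir_i}$ over all chains $\Lambda_0\supset\cdots\supset\Lambda_L$ with $\Lambda_L\subset\varpi^k\Lambda_0$, where $r_i$ is the length of $\Lambda_{i-1}/\Lambda_i$.

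For fixed $r_1,\ldots,r_L$, put $r_0=r_1+\cdots+r_L-nk$. The number of chains is the $L^2$-product of $T_{r_1}*\cdots*T_{r_L}$ with $U^k*T_{r_0}$. We apply the three facts above and substitute $w_j=x_j^{-1}$. Up to a positive constant independent of $k$ and of the $r_i$, these chains contribute
$$\int\pi(w)^k\,h_{r_0}(w)\prod_{i=1}^Lt^{(d_i-n+1)r_i}\,h_{r_i}(w^{-1})\ \omega(w).$$
The integrand is homogeneous of degree zero, so we may integrate over $|w_j|=\rho$. For any other value of $r_0$ the integral vanishes, again by homogeneity. We may thus sum over all $r_0,\ldots,r_L\geq0$ independently. The series converges uniformly because $t<\rho<1$, and
\[\sum_{r_0,\ldots,r_L}h_{r_0}(w)\prod_{i=1}^Lt^{(d_i-n+1)r_i}h_{r_i}(w^{-1})=\prod_{j=1}^n\frac{w_j^L}{(1-w_j)R(w_j)}.\qedhere\]
\end{proof}

\subsection{Support of the functional}

\begin{proposition}\label{prop:support}
The functional $\ell$ vanishes on $J_\times$.
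\end{proposition}

\begin{proof}
By Lemma \ref{lem:lagrange}, an element of $J_\times$ has the form
$$(1-t)\sum_{j=1}^n\varphi(w_j)\,w_j\,R(w_j)\prod_{i\neq j}\frac{w_j-tw_i}{w_j-w_i},\qquad\varphi\in S[u].$$
The denominators cancel against the numerator of $\omega$, so each summand can be integrated separately. For the $j$-th summand we integrate over $w_j$ first. Up to factors independent of $w_j$, the integrand is
$$\frac{\varphi(w_j)\,w_j^L}{1-w_j}\ \prod_{i\neq j}\frac{w_i-w_j}{w_i-tw_j}\ dw_j.$$
Here $\varphi(w_j)$ is a polynomial in $w_1,\ldots,w_n$. The only possible poles are $w_j=1$ and $w_j=w_i/t$. They lie outside the disc $|w_j|\leq\rho$, so the integral is zero.
\end{proof}

\section{Proof and discussion of the main result}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

Let $\beta\in\C[s]$. A functional equation
$$P(s)f^{s+1}=(s+1)\beta(s)f^s$$
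holds if and only if it holds for all integers $s\geq0$. If it holds, we can replace $P(s)$ by its $G$-invariant part, since $G$ is reductive and fixes $f$. We can then replace it by its component of degree $-1$. Finally, the Euler operator in $A_0$ acts on $f^{s+1}$ by $s+1$, which allows us to eliminate $s$ from $P(s)$.

Thus $b_f$ divides $(s+1)\beta(s)$ if and only if there is $P\in\cD^G_{-1}$ such that $Pf^{m+1}=(m+1)\beta(m)f^m$ for all $m\geq0$. Equivalently,
$$Pe^f=\sum_{m\geq0}\beta(m)\frac{f^m}{m!}.$$
By \eqref{eq:exp} and Proposition \ref{prop:ideal}, such a $P$ exists if and only if $\beta(\sigma)\in J_+$. In view of \eqref{eq:mustata}, we have shown that $b_I$ is the minimal polynomial of $\sigma$ in $S/J_+$.

By Proposition \ref{prop:rings}(1) and \eqref{eq:ample}, the minimal polynomial of $\sigma$ in the factor indexed by $\ba$ is $(s+E(\ba))^{D(\ba)+1}$. Taking the least common multiple proves (1).

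By Lemma \ref{lem:count} and Proposition \ref{prop:support}, the number $N_k$ is the value at $\pi^k$ of a fixed linear functional on $S/J_\times$. We use the decomposition in Proposition \ref{prop:rings}(2). The factor $B_0$ does not contribute for large $k$. In the factor indexed by $\ba$ we have $\pi=t^{E(\ba)}(1+\xi)$, where $\xi^{D(\ba)+1}=0$ by \eqref{eq:ample}. The binomial theorem gives
$$N_k=\sum_{\ba\in\cP}p_\ba(k)\,t^{kE(\ba)}\quad\text{for }k\gg0,$$
with polynomials $p_\ba$ of degree at most $D(\ba)$. Substitution into $Z_I(s)=\sum_k(N_k-N_{k+1})t^{ks}$ proves (2).

The last assertion follows from (1) and (2) for $Z_I$, and then from \eqref{eq:mustata} and \eqref{eq:zf} for $Z_f$.\qed

\subsection{Remarks}

\begin{itemize}
\item All roots of $b_I$ are integers. Moreover, $b_I$ and $Z_I$ are invariant under all permutations of $\bd$. For $Z_I$ this follows from Lemma \ref{lem:count} and $N_0=1$. The analogous invariance of the codimension was found in \cite{PLR}.

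\item We have treated the standard zeta function, defined by integration over all integral points. The argument does not cover arbitrary Schwartz--Bruhat test functions, because it uses only spherical representations.

\item We do not claim that every root of $b_I$ gives a pole of the full order $m_c$, although this happens in Section \ref{subsec:example}. A proof would have to exclude cancellations between different paths with the same value of $E$.

\item The method needs a single matrix equation. It does not apply as it stands to longer complexes, defined by $A_{i+1}A_i=0$ for all $i$, or to larger minors of $A_L\cdots A_1$.
\end{itemize}

\section{Small examples}\label{sec:examples}

\subsection{The case $n=1$}

A path has a single non-zero entry $a_j=1$, where $\mu_j\geq1$. Then $E(\ba)=j$ and $Y_\ba=\mathbb P^{\mu_j-1}$. We recover the prehomogeneous formula
$$b_I(s)=(s+d_1)\cdots(s+d_L).$$

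\subsection{Two square matrices}

Let $\bd=(n,n,n)$. The paths consist of $r$ entries $2$ followed by $n-2r$ entries $1$, and $E=n^2-r(n-r)$. The variety $Y_\ba$ is a point if $2r=n$, and $\mathbb P^1$ otherwise. So for the matrix multiplication polynomial $f=\tr(A_0A_2A_1)$ we obtain
$$b_f(s)=(s+1)\prod_{r=0}^n\bigl(s+n^2-r(n-r)\bigr).$$

\subsection{Several square matrices}

If all $d_i$ equal $n$, the paths are the partitions of $n$ with parts at most $L$, and the $Y_\ba$ are partial flag varieties of $\GL_L(\C)$. For instance,
\begin{align*}
b_I(s)&=(s+3)^{2L-3}(s+4)^L&&(n=2,\ L\geq2),\\
b_I(s)&=(s+6)^{3L-8}(s+7)^{2L-2}(s+9)^L&&(n=3,\ L\geq3).
\end{align*}
The largest root always comes from the partition $(L,\ldots,L,r)$, where $r$ is the remainder of $n$ modulo $L$. Here $Y_\ba$ is the Grassmannian of rank $r$ quotients of $\C^L$, and the multiplicity is $r(L-r)+1$. This agrees with the order of the first pole of the real zeta function found in \cite{A}.

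\end{document}
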